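\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Finding the root of uniform attachment trees with freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

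\begin{abstract}
A uniform attachment tree with freezing grows according to a prescribed sequence of attachment and freezing steps. Can its first vertex be found once all labels are erased? We show that a bounded number of guesses suffices whenever the size of the tree stays polynomial in its height, however irregular the sequence, and whenever the infinite tree has more than one end. This covers every growth exponent of the number of active vertices. At exponent $1/2$ it matters that the sequence is known: the root of a uniform plane tree can be found with it, and not without it. We also determine the number of ends, and find patient zero in an SIR epidemic.
\end{abstract}

\tableofcontents

\section{Introduction}

Network archaeology asks what the present shape of a random network reveals about its past. Its basic problem, which goes back to Haigh \cite{Hai70} and to Shah and Zaman \cite{SZ11}, is to find the first vertex of a randomly grown tree. Bubeck, Devroye and Lugosi \cite{BDL17} proved that in a random recursive tree one can list $K(\e)$ vertices, a number independent of the size of the tree, so as to catch the root with probability $1-\e$. The best possible $K(\e)$ is $\exp(\Theta(\sqrt{\ln(1/\e)}))$ \cite{AFKLT24}. These results, and their extensions to other attachment rules \cite{JL18,BB22}, rest on the fact that the root is central. At the other extreme, the root of a critical Bienaym\'e tree with $N$ vertices is usually lost: for a wide class of offspring laws, the best guess is right with probability of order $1/N$ \cite{BDG22}.

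Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK} introduced a model which contains random recursive trees, uniform plane trees and the infection trees of SIR epidemics. Its height, scaling limits and degrees have since been studied in \cite{BBKKb,BBCKK25,KKS25,EL26}. Questions (1) and (7) of \cite[Sec.~7]{BBKK} ask how many ends the infinite tree has, and how to find the root. We answer the first question completely, and the second one outside a class of wildly oscillating sequences. To our knowledge neither had been addressed.

\paragraph{Uniform attachment with freezing.}
Let $\x=(x_1,\dots,x_n)\in\{-1,+1\}^n$, where $n$ may be infinite, and set
\[
S_k=1+\sum_{i=1}^k x_i,\qquad \h_k=\sum_{i=1}^k\frac{1}{S_i}\ind{x_i=1}.
\]
We always assume that $S_k\ge1$ for all $k$, which is no loss since freezing the last active vertex does not change the tree. Start from a single active vertex $\rho$. At step $k$ pick an active vertex uniformly at random, give it a new active child if $x_k=+1$, and freeze it if $x_k=-1$. The tree $\T_k$ obtained after $k$ steps has $S_k$ active vertices, and its height is of order $\h_k$ \cite[Theorem 3]{BBKK}. In an epidemic, $(S_k)$ records the number of infectious individuals.

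An observer is shown $\T_n$ as an unrooted tree, with vertices numbered in a uniformly random order, and is not told which vertices are frozen. A \emph{rule} maps this observation to a set of vertices. It \emph{succeeds} if this set contains $\rho$. Unless stated otherwise, a rule may depend on $\x$.

\paragraph{Trees of polynomial height.}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $A\ge2$ there is $C>0$ with the following property. Let $\e\in(0,1/2)$, let $n<\infty$, and let $\x$ be any sequence of length $n$ such that
\begin{equation}\label{eq:poly}
k+1\le(\h_k+2)^A\qquad\text{for all }k\le n.
\end{equation}
Then there is a rule which returns at most $\e^{-C}$ vertices of $\T_n$ and succeeds with probability at least $1-\e$.
\end{theorem}

At least half of the first $k$ steps are attachments. Hence if $S_k\le ck^\beta$ for all $k\ge1$, with $\beta<1$, then $\h_k\ge k^{1-\beta}/(2c)$ and \eqref{eq:poly} holds with $A=A(c,\beta)$. No lower bound or regularity is required: the population may surge and collapse any number of times. The rule is explicit and runs in polynomial time.

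Centrality is of no use here, as Theorem \ref{thm:ends} (II) below shows. The proof rests instead on the fact that height is a clock. Seen from the true root, the number of lineages crossing a given range of heights is essentially prescribed by $\x$. Seen from a false root this number fluctuates, because the neighbourhood of a false root is only a part of the population. We quantify this by tossing coins to decide which of two lineages receives each branch, in the spirit of the Littlewood--Offord problem \cite{Erd45}. This argument breaks down when lineages are very few or very many. In the first case we use that a side branch cannot stay thin for long, and in the second that genealogies are not reversible in time.

\paragraph{Ends and centrality.}
For infinite $\x$ let $\T_\infty=\bigcup_n\T_n$. An \emph{end} is an infinite self-avoiding path starting at $\rho$. A \emph{centroid} of a tree with $N$ vertices is a vertex whose removal leaves components of size at most $N/2$.

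\begin{theorem}\label{thm:ends}
Let $\x$ be an infinite sequence.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item If $\sum_k S_k^{-2}<\infty$, then almost surely $\T_\infty$ has uncountably many ends and the centroids of the trees $\T_n$ stay in a finite set. For every $\e>0$ there are an integer $K$ and a rule, which depends on $\x$ only through $K$, returning at most $K$ vertices and succeeding with probability at least $1-\e$ for every $n$.
\item If $\sum_k S_k^{-2}=\infty$, then almost surely $\T_\infty$ has exactly one end, and the distance from $\rho$ to the centroids of $\T_n$ tends to infinity.
\end{enumerate}
\end{theorem}

The criterion is analogous to the fixation criterion for populations of variable size \cite{Don86}. For $S_k\approx k^\alpha$ it places the transition at $\alpha=1/2$, as in \cite{BBKKb}. The two theorems overlap, and together give the following.

\begin{corollary}\label{cor:exp}
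Let $\x$ be an infinite sequence with $\limsup\frac{\ln S_k}{\ln k}<1$ or $\liminf\frac{\ln S_k}{\ln k}>\frac12$. This includes every sequence for which $\ln S_k/\ln k$ converges. For every $\e>0$, the root of $\T_n$ can be found with probability $1-\e$ using a number of guesses that does not depend on $n$.
\end{corollary}

We do not treat all sequences. Those left open satisfy both $\sum_kS_k^{-2}=\infty$ and $\liminf\ln\h_k/\ln k=0$.

\paragraph{When the sequence is unknown.}
Above exponent $1/2$, the root is near the centroid. Below $1/2$ it is at an extremity of the tree, so that $\x$ is again not needed. At $1/2$ the knowledge of $\x$ can make all the difference.

\begin{theorem}\label{thm:blind}
Let $\e>0$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Let $\alpha<1/2$ and $c>0$. There is $K$ such that, whenever $S_k\le ck^\alpha$ for $1\le k\le n$, with probability at least $1-\e$ the root is among the $K$ vertices closest to one of the endpoints of any longest path of $\T_n$.
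\item Let $\mathbf X$ be uniform among the sequences of length $2N-2$ with $S_k\ge1$ for all $k$ and $S_{2N-2}=1$, so that the tree is a uniform plane tree with $N$ vertices, with its order forgotten. An observer who is given $\mathbf X$ can succeed with probability $1-\e$ using $K(\e)$ guesses, for every $N$. An observer who is not given $\mathbf X$ and makes $o(N)$ guesses succeeds with probability $o(1)$.
\end{enumerate}
\end{theorem}

The negative half of (II) is the classical invariance of plane trees under re-rooting; see also \cite{BDG22}.

\paragraph{Application to patient zero.}
In a supercritical SIR epidemic, patient zero can be located among a bounded number of individuals from the final, undirected infection tree alone. See Theorem \ref{thm:SIR} for the statement.

\paragraph{Plan of the paper.}
Section \ref{sec:gen} collects estimates on the genealogy of active vertices. Theorems \ref{thm:main}, \ref{thm:ends} and \ref{thm:blind} are proved in Sections \ref{sec:main}, \ref{sec:ends} and \ref{sec:blind}. Section \ref{sec:SIR} treats the SIR epidemic, and Section \ref{sec:open} lists open problems.

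\section{The genealogy of active vertices}\label{sec:gen}

In this section $n$ is finite. Table \ref{tab} gathers the main notation.

\begin{table}[htbp]
\caption{Notation introduced in Section \ref{sec:gen}.}\label{tab}
\centering
\begin{tabular}{lp{11cm}}
\toprule
$\Ht(u)$, $d(u,v)$, $[u,v]$ & height, graph distance and geodesic in $\T_n$\\
$\bb(u)$, $\tm(u)$ & last time at which $u$ is active, and $\tm(u)=\h_{\bb(u)}$\\
$\F_k$ & forest of the trees growing from the vertices active at time $k$\\
$\gamma_k$, $\Gamma(j,k)$ & probability that two given trees merge at step $k$, and its sum over the steps $j+1,\dots,k$\\
$M_{j,k}$, $1/\kappa(j,k)$ & number of $(j,k)$-families, and its approximate value\\
$\F[s]$, $\Gamma[s,s']$, \dots & the same objects, with time measured by the clock $\h$\\
$N^v_{[r,r']}$ & number of lineages crossing the distances $r$ to $r'$ from $v$\\
\bottomrule
\end{tabular}
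\end{table}

\subsection{The growth-coalescent construction}

We recall Algorithm 2 of \cite{BBKK}. Vertices receive deterministic names, used only in the analysis. There is one vertex $u$ for each freezing step $k$, with $\bb(u)=k-1$, and there are $S_n$ vertices with $\bb(u)=n$. The latter, as isolated vertices, form the forest $\F_n$. For $k=n,\dots,1$, build $\F_{k-1}$ from $\F_k$ as follows.
\begin{itemize}[nosep]
\item If $x_k=-1$, add the vertex of step $k$ as an isolated vertex.
\item If $x_k=+1$, choose uniformly an ordered pair of distinct trees, and attach the root of the second (the \emph{child}) to the root of the first (the \emph{parent}).
\end{itemize}
By \cite[Theorem 8]{BBKK}, the only tree of $\F_0$ has the law of $\T_n$, jointly with the times at which edges appear and vertices freeze. We identify the two. The $S_k$ roots of $\F_k$ are then the vertices active at time $k$. The tree of $\F_k$ rooted at $u$ consists of $u$ and of the subtrees of those children of $u$ that are born after time $k$.

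We call the sequence of unordered pairs the \emph{genealogy}. Given the genealogy, parents are decided by independent fair coins. In particular
\begin{equation}\label{eq:deg}
\P(u\text{ has at least }j\text{ children})\le2^{-j}.
\end{equation}
Set $\gamma_k=\ind{x_k=1}/\binom{S_k}{2}$ and $\Gamma(j,k)=\sum_{j<i\le k}\gamma_i$. Two given trees of $\F_k$ merge at step $k$ with probability $\gamma_k$, so they lie in the same tree of $\F_j$ with probability at most $\Gamma(j,k)$. Likewise, two given vertices lie in the same tree of $\F_j$ with probability at most $\Gamma(j,n)$.

\paragraph{Branches and bushes.}
Fix a vertex $v$. When the tree containing $v$ merges with a tree $Y$ at step $k$, we call $Y$ a \emph{branch} of $v$, and the root of the merged tree its \emph{foot}. The foot lies on $[\rho,v]$ and is active at time $k$. Branches whose feet are closer to $v$ are absorbed first. The \emph{bush} of $p\in[\rho,v]$ is the set of vertices whose closest point on $[\rho,v]$ is $p$. Apart from $v$ itself, it is the disjoint union of the branches with foot $p$. The number of these branches is at most the number of children of $p$.

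\paragraph{Units and groups.}
Condition on $\F_n,\dots,\F_k$ and select $M$ trees of $\F_k$, called \emph{units}. The trees of each later forest partition the units into \emph{groups}. When there are $b$ groups, two of them merge at step $j$ with probability $\binom b2\gamma_j$, and the pair is uniform. The successive partitions therefore form the jump chain of Kingman's coalescent, and are independent of the steps at which the mergers occur. We use two classical facts about this chain.
\begin{itemize}[nosep]
\item When there are $b$ groups, their sizes, listed in random order, form a uniform composition of $M$ into $b$ parts \cite{Kin82}.
\item Read from the last merger backwards, a group of size $s$ splits into sizes $i$ and $s-i$ with $i$ uniform in $\{1,\dots,s-1\}$, and the two parts split independently in the same way \cite{Har71}.
\end{itemize}

\begin{lemma}\label{lem:king}
Tag one of the units.
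\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item The events that the tagged group is the child in the merger from $b$ to $b-1$ groups, for $2\le b\le M$, are independent and have probability $1/b$.
\item When there are $b$ groups, the tagged group has mean size at most $2M/b$. For $y<M$, the mean number of groups of size at most $y$ is at most $yb^2/M$.
\item Two given units stay apart until the last merger with probability at least $1/3$.
\item Let $y,\zeta>0$ and let $q,h\ge1$ be integers. The probability that some group of size at least $y$ later absorbs $q$ groups, each of size at most $\zeta y$, is at most $M\big((2\zeta h)^q+M^22^{-h}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (I) is clear. For (II), in a uniform composition the size-biased part has mean $(2M-b+1)/(b+1)$, and a given part is at most $y$ with probability at most $y(b-1)/(M-1)\le yb/M$. The probability in (III) is $\prod_{b=3}^M(1-1/\binom b2)=\frac{M+1}{3(M-1)}$.

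For (IV), fix a unit. The number $R$ of mergers involving its group satisfies $\E[2^R]=\prod_{b=2}^M(1+2/b)\le M^2$, so $\P(R>h)\le M^22^{-h}$. Read these mergers backwards. From size $s$, the part containing the unit has size $i$ with probability $2i/(s(s-1))\le2/s$. So if $s\ge y$, the other part has size at most $\zeta y$ with conditional probability at most $2\zeta$. This happens $q$ times among the first $h$ splits with probability at most $(2\zeta h)^q$. Sum over the units.
\end{proof}

\subsection{The number of families}

For $j\le k$, a \emph{$(j,k)$-family} is a tree of $\F_j$ containing a vertex active at time $k$, or equivalently a vertex $u$ with $\bb(u)\ge k$. Let $M_{j,k}$ be the number of these families, and set
\[
\kappa(j,k)=\frac1{S_k}+\frac12\Gamma(j,k).
\]

\begin{lemma}\label{lem:count}
Write $\kappa=\kappa(j,k)$. The following hold, (II) and (III) also conditionally on $\F_n,\dots,\F_k$.
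\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $\kappa$ is non-increasing in $j$ and non-decreasing in $k$. Moreover $\kappa\ge1/S_j$ and $\kappa(j-1,k)\le\kappa+2\kappa^2$.
\item $\E[1/M_{j,k}]\le\kappa$, and $\P(|\kappa M_{j,k}-1|>\eta)\le32\kappa/\eta^2$ for $\eta\in(0,1]$.
\item $\P(M_{j,k}\ge2)\le3e^{-\Gamma(j,k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an attachment step $1/S_{k-1}=1/S_k+\gamma_k/2$. Hence
\begin{equation}\label{eq:kappa}
\kappa(j,k)=\frac1{S_j}+\sum_{j<i\le k}\frac{\ind{x_i=-1}}{S_i(S_i+1)}.
\end{equation}
Together with the definition and $\gamma_j\le4/S_j^2$, this gives (I).

For (II), if $M_{i,k}=b\ge2$, then at step $i$ the inverse of the number of families increases by $1/(b(b-1))$ with probability $\binom b2\gamma_i$. This increment has mean $\gamma_i/2$ and variance at most $\gamma_i/b^2$. The first bound follows. For the second we may assume $\kappa\le1/4$. Stop the process $1/M_{i,k}-\kappa(i,k)$, $i=k,k-1,\dots,j$, as soon as $1/M_{i,k}>2\kappa$. This gives a centred martingale with variance at most $4\kappa^2\Gamma(j,k)\le8\kappa^3$. If its final value is at most $\eta\kappa/2$ in absolute value, then it was not stopped and $|\kappa M_{j,k}-1|\le\eta$. Apply Chebyshev's inequality.

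For (III), two given trees of $\F_k$ are still apart in $\F_j$ with probability $\prod_{j<i\le k}(1-\gamma_i)\le e^{-\Gamma(j,k)}$. By Lemma \ref{lem:king} (III), this probability is at least $\P(M_{j,k}\ge2)/3$.
\end{proof}

\subsection{Height as a clock}\label{ssec:clock}

For real $s\in[0,\h_n]$ let $k(s)=\max\{k:\h_k\le s\}$, so that $s-1/2<\h_{k(s)}\le s$. Square brackets indicate this change of time: $\F[s]=\F_{k(s)}$, $\Gamma[s,s']=\Gamma(k(s),k(s'))$, and similarly for $\kappa[s,s']$ and for $[s,s']$-families. For a set $Y$ of vertices, $M_{[s,s']}(Y)$ is the number of $[s,s']$-families contained in $Y$. It is $0$ by convention if $s'>\h_n$. We omit $Y$ when it is the whole tree.

Let $s\le s'\le\h_n-1$. The attachment steps $i\in(k(s'),k(s'+1)]$ satisfy $\sum1/S_i\ge1/2$ and $\gamma_i\ge2/S_i^2$. If $i$ is the one with the largest $S_i$, it follows that
\begin{equation}\label{eq:kg}
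\Gamma[s',s'+1]\ge1/S_i,\qquad\text{and hence}\qquad\kappa[s,s']\le\kappa(k(s),i)\le2\Gamma[s,s'+1].
\end{equation}

Assume now \eqref{eq:poly}. Then $\T_{k(s)}$ has at most $(s+2)^A$ vertices. Let $D_0$ be a power of two, large enough in terms of $A$. Let $\G$ be the event that
\begin{itemize}[nosep]
\item for every $k$, every vertex $u$ active at time $k$ satisfies $|\Ht(u)-\h_k|\le\max(\h_k,D_0)^{3/5}$;
\item every vertex $u$ has at most $\ln^2\max(\tm(u),D_0)$ children, where $\tm(u)=\h_{\bb(u)}$.
\end{itemize}

\begin{lemma}\label{lem:good}
We have $\P(\G)\ge1-1/D_0$.
\end{lemma}

\begin{proof}
Given $\F_k$, the height in $\T_n$ of one of its roots is a sum of independent Bernoulli variables with parameters $\ind{x_i=1}/S_i$, $i\le k$. By Bernstein's inequality the first condition fails for this root with probability at most $2\exp(-\max(\h_k,D_0)^{1/5}/3)$. There are at most $(s+2)^{2A}$ pairs consisting of a time $k$ with $\h_k\le s$ and a root of $\F_k$. A union bound concludes. For the second condition use \eqref{eq:deg} in the same way.
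\end{proof}

A \emph{scale} is a power of two $D\ge D_0$. At scale $D$ we only use clock times $s\le10D$, and we set $\delta=10D^{3/5}$. On $\G$, a vertex active at time $k(s)$ has height within $\delta/2-2$ of $s$.

Families have an observable counterpart. For a vertex $v$, a set $Y$ and reals $0\le r\le r'-1$, let $N^v_{[r,r']}(Y)$ be the number of vertices at distance $\lceil r\rceil$ from $v$ that lie on a geodesic from $v$ to some $u\in Y$ with $d(v,u)\ge r'$. This number increases with $r$ and $Y$, decreases with $r'$, and is subadditive in $Y$.

\begin{lemma}\label{lem:comp}
Let $\delta\le s$ and $s+3\delta\le s'\le10D$. Suppose that each tree of $\F[s]$ is either contained in $Y$ or disjoint from it. On $\G$,
\[
N^\rho_{[s-\delta,s'+\delta]}(Y)\le M_{[s,s']}(Y)\le N^\rho_{[s+\delta,s'-\delta]}(Y).
\]
\end{lemma}

\begin{proof}
A vertex of $Y$ with height at least $s'+\delta$ can exist only if $s'\le\h_n$, and it is born after time $k(s')$. So it belongs to a family contained in $Y$. Two such vertices in the same family descend from its root, so they have the same ancestor at height $\lceil s-\delta\rceil$. This proves the first inequality.

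For the second, choose in each family a vertex active at time $k(s')$. It has height at least $s'-\delta$. The last common ancestor of two vertices in different trees of $\F[s]$ is born by time $k(s)$, so its height is less than $s+\delta$.
\end{proof}

\section{Trees of polynomial height: proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section \eqref{eq:poly} holds. Choose $\theta\in(0,10^{-3})$ so small that
\[
q=\lfloor1/(500\theta)\rfloor\quad\text{and}\quad\Lambda=20A/\theta\qquad\text{satisfy}\qquad q\ge1000A\ln\Lambda.
\]
Implicit constants depend only on $A$, and inequalities are meant for $D_0$ large in terms of $A$.

\subsection{A test for paths}

Fix a scale $D$ and set
\begin{gather*}
\Delta=D^{0.65},\quad\ell=D^{0.8},\quad\ell'=D^{0.91},\quad g=D^{-0.02},\quad\eta=D^{-0.04},\quad L=D^\theta,\\
J=\Big\lfloor\frac{0.02\ln D}{\ln\Lambda}\Big\rfloor,\qquad r_m=D^{0.95}\Lambda^m,\qquad I_m=[r_{m-1},r_m]\quad(1\le m\le2J).
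\end{gather*}
Note that $r_{2J}\le D^{0.99}$. We define a test for oriented geodesics $[v,w]$ of length at least $D$. Write $p_0=v,p_1,\dots$ for the successive vertices. For $i<D$, let $B_i$ be the set of vertices whose closest point on $[v,w]$ is $p_i$. The outcome will depend on $w$ only through $p_0,\dots,p_D$.

If $\h_n<D/2$, every path fails. On $\G$ no vertex then has height $D$ or more. Assume from now on that $\h_n\ge D/2$. Call an interval of clock times \emph{calm} if it has length $\ell$ and its value of $\Gamma$ is at most $D^{-0.1}$. According to $\x$, we say that the scale is
\begin{itemize}[nosep]
\item \emph{thin} if some $I_m$ contains no calm interval;
\item \emph{thick} if it is not thin and $\Gamma[I_m]<g$ for some $m$;
\item \emph{critical} otherwise.
\end{itemize}

\paragraph{Gauges.}
In the last two cases we count lineages between two levels, which must be chosen so that the count is insensitive to small shifts. A \emph{gauge} is a triple $(a,a',\varrho)$, with which we associate
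\[
N^\pm=N^v_{[a\pm3\varrho,\,a'\mp3\varrho]},\qquad M^\pm=M_{[a\pm4\varrho,\,a'\mp4\varrho]},\qquad\mu^\pm=1/\kappa[a\pm4\varrho,\,a'\mp4\varrho].
\]
Given a centre $c$ and a margin $\varrho$, suppose that the numbers $\kappa[c-8j\varrho,c+8j\varrho]$, $1\le j\le j_*$, are at most $1$, with $c+8j_*\varrho\le D^{0.99}$. They are non-decreasing in $j$, and at least $D^{-A}$ by Lemma \ref{lem:count} (I). So for some $j<j_*$, the gauge with $a=c-(8j+4)\varrho$ and $a'=c+(8j+4)\varrho$ satisfies
\begin{equation}\label{eq:gauge}
\mu^-\le\mu^+\le D^{A/(j_*-1)}\mu^-.
\end{equation}

\paragraph{Thin scales.}
Fix $I_m=[r,\Lambda r]$ containing no calm interval. The path passes if, for every integer $i\in[r,2r]$, all vertices of $B_i$ are at distance less than $3\ell'$ from $p_i$.

\paragraph{Thick scales.}
Fix $I_m=[r,\Lambda r]$ with $\Gamma[I_m]<g$. Choose a gauge centred at its midpoint, with $\varrho=r$ and $j_*=\lfloor(\Lambda-3)/16\rfloor$. Then $[a-4r,a'+4r]\subset[2r,(\Lambda-1)r]$. By \eqref{eq:kg} and \eqref{eq:gauge}, we have $\mu^-\ge1/(2g)$ and $\mu^+\le L\mu^-$. The path passes if there are integers $0\le i_0<i_1<\dots<i_q\le1.1r$ such that
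\begin{equation}\label{eq:thick}
N^-(B_0\cup\dots\cup B_{i_0})\ge\frac{\mu^-}4,\qquad N^-(B_{i_j})\ge1\ \text{ and }\ N^+(B_{i_j})\le g^{1/3}\mu^-\quad(1\le j\le q).
\end{equation}

\paragraph{Critical scales.}
For $1\le m\le J$, fix a calm interval $[c_m-\ell/2,c_m+\ell/2]\subset I_{2m}$. Choose a gauge $(a_m,a_m',\Delta)$ centred at $c_m$, with $j_*=\lfloor\ell/(32\Delta)\rfloor$. Then $c_m-\ell/4\le a_m-4\Delta$ and $a_m\le c_m$. Write $N_m^\pm$ for its counts and $\mu_m$ for its value of $\mu^-$. By \eqref{eq:kg} and \eqref{eq:gauge}, we have $\mu_m\ge D^{0.1}/2$ and $\mu^+\le(1+\eta)\mu_m$. Put $y_{m,j}=\eta\mu_mL^{8j}$. The path passes if for every $m\le J$
\begin{equation}\label{eq:crit1}
(1-\eta)\mu_m\le N_m^-(\T_n),\qquad N_m^+(\T_n)\le(1+3\eta)\mu_m,
\end{equation}
and if for every $m\le J$ and $1\le j\le q$ there is an integer $i\in[r_{2m-2}-\Delta,\,c_m-\ell/3]$ with
\begin{equation}\label{eq:crit2}
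y_{m,j}\le N_m^-(B_i),\qquad N_m^+(B_i)\le L^6y_{m,j}.
\end{equation}

\subsection{The rule}

Two estimates are needed. The first says that a typical path from the root passes the test.

\begin{proposition}\label{prop:true}
For every scale $D$ and every vertex $u$,
\[
\P\big(\G,\ \Ht(u)\ge D,\ [\rho,u]\text{ fails at scale }D\big)\le D^{-\theta/2}.
\]
\end{proposition}

The second says that a path directed towards the root fails, provided that another lineage runs alongside it. A \emph{fork at scale $D$ seen from $u$} is a pair $(v,z)$ such that, if $w$ is the median of $u,v,z$,
\[
D\le d(w,v)<2D,\qquad d(u,w)<2D,\qquad d(w,z)\ge d(w,v)-\Delta/2.
\]
The fork is \emph{misleading} if $[v,w]$ passes the test at scale $D$.

\begin{proposition}\label{prop:false}
For every scale $D$, the probability that $\G$ holds and that there is a misleading fork at scale $D$ seen from $\rho$ is at most $1/D$.
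\end{proposition}

These are proved in Sections \ref{ssec:true} and \ref{ssec:false}. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The rule returns the \emph{plausible} vertices, namely the vertices $u$ with the following four properties.
\begin{enumerate}[label=(P\arabic*),nosep]
\item The ball of radius $2D_0$ around $u$ has at most $(3D_0+2)^A$ vertices.
\item For every scale $D$, fewer than half of the vertices $w$ are such that $d(u,w)\ge D$ and $[u,w]$ fails at scale $D$.
\item There is a vertex $u^*$ such that $[u,u^*]$ passes at every scale $D\le d(u,u^*)$, and such that $d(u,u^*)\ge d(u,w)-4\max(d(u,w),D_0)^{3/5}$ for every $w$.
\item There is no misleading fork seen from $u$, at any scale.
\end{enumerate}

\emph{The root is plausible.} On $\G$, the vertices of height at most $2D_0$ have $\tm\le3D_0$, which gives (P1). For (P2) use Proposition \ref{prop:true} and Markov's inequality. For (P3) take a fixed vertex $u^*$ with $\bb(u^*)=n$. On $\G$ it satisfies the required inequality, because $s-\max(s,D_0)^{3/5}$ increases with $s$, and Proposition \ref{prop:true} applies to it. Finally (P4) is Proposition \ref{prop:false}. Altogether $\rho$ fails to be plausible with probability at most
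\[
1/D_0+\sum_D\big(3D^{-\theta/2}+1/D\big)=O(D_0^{-\theta/2}).
\]

\emph{Few vertices are plausible.} This part is deterministic. Let $u_1,u_2,u_3$ be plausible, with median $w$, numbered so that the distances $d_i=d(u_i,w)$ satisfy $d_1\le d_2\le d_3$. Suppose that $d_2\ge D_0$. For $i=2,3$, let $D_i$ be the scale with $D_i\le d_i<2D_i$, and let $C_i$ be the component of $\T_n\setminus\{w\}$ containing $u_i$.

If $C_2$ has at most half of the vertices, then $[u_2,w]$ passes at scale $D_2$, by (P2). If $u_2^*\notin C_2$, the same holds by (P3). In both cases $(u_2,u_3)$ is a misleading fork seen from $u_1$. In the remaining case $C_3$ has at most half of the vertices, so $[u_3,w]$ passes at scale $D_3$. Moreover $u_2^*\in C_2$ and
\[
d(w,u_2^*)\ge d(u_2,u_2^*)-d_2\ge d_3-4(2d_3)^{3/5}\ge d_3-D_3^{0.65}/2.
\]
So $(u_3,u_2^*)$ is a misleading fork seen from $u_1$. Each case contradicts (P4) for $u_1$.

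Hence among any three plausible vertices, two are at distance less than $2D_0$. The plausible vertices are therefore covered by two balls of radius $2D_0$ with plausible centres, and by (P1) there are at most $2(3D_0+2)^A$ of them. It remains to take $D_0$ of order $\e^{-2/\theta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:true}}\label{ssec:true}

We may assume $\tm(u)\ge D/2$, since otherwise $\Ht(u)<D$ on $\G$. We describe events of total probability $1-O(J/L)$ on which, together with $\G$ and $\Ht(u)\ge D$, the path $[\rho,u]$ passes. This suffices since $J=O(\ln D)$.

\paragraph{Thin scales.}
For each integer $i\in[r,2r]$, the interval $[i+\ell',i+2\ell']$ contains $\lfloor\ell'/\ell\rfloor$ consecutive intervals of length $\ell$, none of them calm. Its value of $\Gamma$ is thus at least $D^{0.01}/2$. By Lemma \ref{lem:count} (III), with probability $1-O(1/L)$ we have $M_{[i+\ell',i+2\ell']}=1$ for all these $i$. A vertex of $B_i$ at distance $3\ell'$ or more from $p_i$ would, together with $u$, give $N^\rho_{[i+\ell'-\delta,i+2\ell'+\delta]}\ge2$. This contradicts Lemma \ref{lem:comp}.

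\paragraph{Preliminaries for the other two cases.}
Consider a gauge $(a,a',\varrho)$. If $Y$ is a tree of $\F_j$ with $j\le k(a-4\varrho)$, or the complement of such a tree, then Lemma \ref{lem:comp} gives on $\G$, with $v=\rho$,
\begin{equation}\label{eq:sand}
M^-(Y)\le N^-(Y)\le N^+(Y)\le M^+(Y).
\end{equation}
Take as units the $M^-$ families of type $[a-4\varrho,a'+4\varrho]$, and tag the one containing $u$. Let $k'=k(a'+4\varrho)$, so that there are $M_{j,k'}$ groups in $\F_j$. For $1/\mu^-<x\le1/2$, let $j(x)$ be the largest $j$ with $\kappa(j,k')\ge x$. By Lemma \ref{lem:count} (I) it exists and $\kappa(j(x),k')\le2x$. By Lemma \ref{lem:count} (II),
\begin{equation}\label{eq:jx}
\P\big(\F_{j(x)}\text{ has more than }2/x\text{ groups}\big)=O(x).
\end{equation}

Call a merger from $b$ to $b-1$ groups an \emph{ascent at level $b$} if the tagged group is the child. The parent tree is then a branch of $u$, say with foot $p_i$, so it is contained in $B_i$. The child tree consists of $p_{i+1}$ and all its descendants. In particular different ascents have different feet. By Lemma \ref{lem:king} (I), for real $b\in[1,M^-/L]$,
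\begin{equation}\label{eq:asc}
\P\big(\text{no ascent at a level in }(b,bL]\ \big|\ M^-\big)=\lfloor b\rfloor/\lfloor bL\rfloor\le2/L.
\end{equation}

\paragraph{Thick scales.}
By \eqref{eq:kg}, $\kappa[r,a'+4r]\le2g$. Put $j_0=j(\sqrt g)$ and let $Z$ be the tree of $\F_{j_0}$ containing $u$. By Lemma \ref{lem:count} (II) and \eqref{eq:jx}, with probability $1-O(1/L)$ we have $M^-\ge\mu^-/2$ and $M^+\le2\mu^+$, and there are at least $1/(4g)$ groups in $\F[r]$ and at most $2/\sqrt g$ in $\F_{j_0}$.

Each family counted by $M^+$, other than that of $u$, is contained in $Z$ with conditional probability at most $\Gamma(j_0,k')\le4\sqrt g$. By Markov's inequality, with probability $1-O(1/L)$,
\[
M^-(Z)\le M^+(Z)\le L(1+8\sqrt g\,\mu^+)\le10L^2\sqrt g\,\mu^-\le g^{1/3}\mu^-.
\]
Since $2L^{q+1}/\sqrt g\le1/(4g)$, \eqref{eq:asc} shows that with probability $1-O(1/L)$ there are $q+1$ ascents at steps in $(j_0,k(r)]$. Let $p_{i_0},\dots,p_{i_q}$ be their feet, with $i_0<\dots<i_q\le r+\delta$.

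The complement of $B_0\cup\dots\cup B_{i_0}$ is the child tree of the ascent with foot $p_{i_0}$, and it is contained in $Z$. So $B_0\cup\dots\cup B_{i_0}$ contains at least $\mu^-/2-g^{1/3}\mu^-\ge\mu^-/4$ units. For $j\ge1$, the bush $B_{i_j}$ is contained in $Z$ and contains a branch with at least one unit. Now \eqref{eq:sand} gives \eqref{eq:thick}.

\paragraph{Critical scales.}
Fix $m$ and use the $m$-th gauge. By Lemma \ref{lem:count} (II), with probability $1-O(D^{-0.02})$,
\begin{equation}\label{eq:Mpm}
(1-\eta)\mu_m\le M^-\le M^+\le(1+3\eta)\mu_m.
\end{equation}
With \eqref{eq:sand} this gives \eqref{eq:crit1}. Since $\Gamma[I_{2m-1}]\ge g$, we have $j(g/2)\ge k(r_{2m-2})$. So by \eqref{eq:jx}, \eqref{eq:kg} and Lemma \ref{lem:count} (II), with probability $1-O(g)$ there are at most $4/g$ groups in $\F[r_{2m-2}]$ and at least $D^{0.1}/4$ groups in $\F[c_m-\ell/2]$.

Fix $j\le q$, and put $y=y_{m,j}$ and $b=\mu_m/(2yL^2)$. As $(8q+3)\theta\le0.019$, we have $4/g\le b/L$ and $bL\le D^{0.04}$. Given \eqref{eq:Mpm}, each of the following holds with probability $1-O(1/L)$.
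\begin{itemize}
\item There are ascents at a level in $(b,bL]$ and at a level in $(b/L,b]$. This is \eqref{eq:asc}.
\item In every ascent at a level $b'\le bL$, the parent has more than $y$ units. Indeed, by Lemma \ref{lem:king} (II), this fails at level $b'$ with probability at most $yb'^2/(M^-b'(b'-1))\le4y/\mu_m$, and $4ybL/\mu_m=2/L$.
\item When there are $\lfloor b/L\rfloor+1$ groups, the tagged one has at most $8L^4y$ units. Indeed its mean size is at most $2M^-L/b\le8L^3y$.
\end{itemize}
Let $p_i$ be the foot of the first of the two ascents, and let $Z$ be the child tree of the second. Both occur at steps in $(k(r_{2m-2}),k(c_m-\ell/2)]$, so $i\in[r_{2m-2}-\Delta,c_m-\ell/3]$. The bush $B_i$ contains a branch with more than $y$ units, and $B_i\subset Z$. Each unit outside $Z$ contains a family counted by $M^+$, so
\[
M^+(Z)\le M^-(Z)+M^+-M^-\le8L^4y+4\eta\mu_m\le L^6y.
\]
Now \eqref{eq:sand} gives \eqref{eq:crit2}. A union bound over $m$ and $j$ completes the proof.\qed

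\subsection{Proof of Proposition \ref{prop:false}}\label{ssec:false}

In a fork $(v,z)$ seen from $\rho$, we may replace $z$ by an ancestor so that $d(w,z)\le d(w,v)$. On $\G$ we then have
\[
D/2\le\tm(v)\le5D,\qquad\tm(v)-\Delta\le\tm(z)\le5D.
\]
These conditions are deterministic, and at most $(5D+2)^{2A}$ pairs satisfy them. Fix such a pair. Let $\mathcal E$ be the event that $\G$ holds, that the last common ancestor $w$ of $v$ and $z$ satisfies $d(v,w)\ge D$, and that $[v,w]$ passes. It suffices to show that
\begin{equation}\label{eq:goal}
\P(\mathcal E)\le D^{-3A}.
\end{equation}

We make three observations, valid on $\mathcal E$. First, the sets $B_i$ are the bushes of the path $[\rho,v]$, and a branch of $v$ absorbed at step $k$ with foot $p_i$ satisfies $|i-(\tm(v)-\h_k)|\le\delta$. Second, the root of a tree containing both $v$ and $z$ is an ancestor of $w$. Therefore
\begin{equation}\label{eq:apart}
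\text{no tree of $\F_k$ with $\h_k\ge\tm(v)-D/2$ contains both $v$ and $z$.}
\end{equation}
Third, $d(v,u)=\Ht(u)-(\Ht(v)-2i)$ for every $u\in B_i$. Let $(a,a',\varrho)$ be one of the gauges, and let $Y$ be a branch with foot $p_i$ absorbed at step $k$. Suppose that $\sigma$ satisfies $|\sigma-(\Ht(v)-2i)|\le3\varrho-\delta$ and $a+\sigma\ge\h_k$. Then Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:transfer}
\begin{aligned}
N^-(Y)&\le M_{[a+\sigma,a'+\sigma]}(Y)&&\text{if }i<a-3\varrho,\\
M_{[a+\sigma,a'+\sigma]}(Y)&\le N^+(Y)&&\text{if }i<a+3\varrho.
\end{aligned}
\end{equation}

\paragraph{Thin scales.}
Let $s_0<s_1<\dots$ be a maximal sequence in $[\tm(v)-1.9r,\tm(v)-1.1r]$ with spacing $5\ell'$. It has at least $D^{0.03}$ terms. Put $\Gamma_i=\Gamma[s_i,s_{i+1}]$. By \eqref{eq:kg} and $\gamma_k\le2/S_k$, we have $(6D)^{-A}\le\Gamma_i\le D$. Call $i$ \emph{good} if $\Gamma_{i+1}+\Gamma_{i+2}\le4\Gamma_i$. If $i$ is not good, then $\Gamma_{i+1}$ or $\Gamma_{i+2}$ exceeds $2\Gamma_i$, and this can be iterated only $O(\ln D)$ times. So there are at least $D^{0.02}$ good indices, any two of which differ by at least $2$.

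Say that a branch of $v$ is \emph{$i$-long} if it is absorbed at a step in $(k(s_i),k(s_{i+1})]$ and contains a vertex active at time $k'=k(s_{i+2})$. Let $E_i$ be the event that there is no $i$-long branch and that $v,z$ lie in different trees of $\F[s_i]$. On $\G$, an $i$-long branch has its foot at a distance in $[r,2r]$ from $v$, and reaches distance $5\ell'-\delta$ from its foot. So $\mathcal E\subset E_i$.

Let $i$ be good, condition on $\F_n,\dots,\F_{k'}$, and let $\pi$ be the probability of $E_i$. By \eqref{eq:kg}, $\kappa:=\kappa[s_i,s_{i+2}]\le10\Gamma_i$. Put $b=\max(2,1/(2\kappa))$. On $E_i$ the trees of $v$ and $z$ are two distinct families. Lemma \ref{lem:count} (II) and Markov's inequality thus give
\[
\P\big(E_i,\ M_{[s_i,s_{i+2}]}\ge b\big)\ge\pi-1/2.
\]
Given $\F_k$, an $i$-long branch is absorbed at step $k$ with probability $(M_{k,k'}-1)\gamma_k$. Decomposing according to the first such step,
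\[
1-\pi\ge\P(\text{there is an $i$-long branch})\ge(b-1)\Gamma_i\,\P\big(E_i,\ M_{[s_i,s_{i+2}]}\ge b\big)\ge\frac{\pi-1/2}{40}.
\]
Hence $\pi\le81/82$. As $E_i$ is determined by the forests down to $\F[s_i]$, we obtain $\P(\mathcal E)\le(81/82)^{D^{0.02}}$.

\paragraph{Thick scales.}
Take as units the $[a+\tm(v),a'+\tm(v)]$-families. There are at most $(10D)^A$ of them. On $\mathcal E$, \eqref{eq:transfer} applies with $\sigma=\tm(v)$ to all branches with foot $p_i$, $i\le1.1r$. By \eqref{eq:thick}, once the tree containing $v$ has absorbed the branches with feet $p_0,\dots,p_{i_0}$, it holds a group of at least $\mu^-/4$ units. It later absorbs one group from each of $B_{i_1},\dots,B_{i_q}$, and each of these has at most $g^{1/3}\mu^-$ units. Apply Lemma \ref{lem:king} (IV) with $\zeta=4g^{1/3}=4D^{-1/150}$ and $h=\lceil\ln^2D\rceil$. As $q\ge1000A$,
\[
\P(\mathcal E)\le(10D)^A\big(D^{-q/160}+(10D)^{2A}2^{-h}\big)\le D^{-3A}.
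\]

\paragraph{Critical scales.}
For a step $k\le\bb(v)$, put $\pi_k=\tm(v)-\h_k$ and $\sigma_k=2\h_k-\tm(v)$. For a tree $Y$ of $\F_k$, define the weights
\[
w_m(k,Y)=\ind{\pi_k\le a_m}\,M_{[a_m+\sigma_k,\,a_m'+\sigma_k]}(Y)\qquad(1\le m\le J),
\]
which depend only on the genealogy. Let $W_m$ be the sum of the weights $w_m$ of all branches of $v$.

On $\mathcal E$, \eqref{eq:transfer} applies with $\sigma=\sigma_k$ to every branch with $\pi_k\le a_m$. The vertices counted by $N_m^+$ in different such branches are different, so $W_m\le N_m^+(\T_n)$. All vertices counted by $N_m^-(\T_n)$, except the one on $[v,w]$, lie in branches with foot $p_i$ for some $i<a_m-3\Delta$. So $N_m^-(\T_n)\le1+W_m$. By \eqref{eq:crit1},
\begin{equation}\label{eq:W}
(1-\eta)\mu_m-1\le W_m\le(1+3\eta)\mu_m\qquad(1\le m\le J).
\end{equation}
This confines $W_m$ to a fixed interval of length at most $5\eta\mu_m$.

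Call a step $k$ \emph{free} if $v$ and $z$ lie in two different trees of $\F_k$ and one of these merges with a third tree $Y_k$. Put $\xi_k=1$ if it is the tree of $v$, and $\xi_k=0$ otherwise. Record the genealogy by calling the trees that contain $v$ and $z$ simply ``$v$'' and ``$z$'', and by describing every other tree through its vertex set. Exchanging ``$v$'' and ``$z$'' at one free step gives the record of another genealogy, with the same free steps and the same trees $Y_k$. All genealogies are equally likely. Let $\mathcal H$ be the $\sigma$-field generated by the record in which this choice is hidden at all free steps. Then, given $\mathcal H$, the $\xi_k$ are independent fair coins. The event \eqref{eq:apart} belongs to $\mathcal H$, and on it
\[
W_m=W_m^0+\sum_{k\text{ free}}\xi_k\,w_m(k,Y_k),
\]
where $W_m^0$ and the weights are $\mathcal H$-measurable.

On $\mathcal E$, each bush in \eqref{eq:crit2} consists of at most $\ln^2(10D)\le L$ branches, so one of them has $N_m^-\ge y_{m,j}/L$. Put $a_0=\Delta$. By \eqref{eq:transfer}, the step $k$ at which this branch is absorbed satisfies
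\begin{equation}\label{eq:eff}
a_{m-1}<\pi_k\le a_m,\qquad y_{m,j}/L\le w_m(k,Y_k)\le L^6y_{m,j}.
\end{equation}
This step is free: $z$ is present in $\F_k$ because $\pi_k>\Delta$, and \eqref{eq:apart} holds. Thus $\mathcal E$ is contained in the $\mathcal H$-measurable event that \eqref{eq:apart} holds and that for each $(m,j)$ some free step satisfies \eqref{eq:eff}. On this event, select such a step for each $(m,j)$ in an $\mathcal H$-measurable way. The $Jq$ selected steps are distinct. Condition on $\mathcal H$ and on all the other coins.

The coins selected for indices larger than $m$ do not enter $W_m$. The $q$ weights selected for index $m$ are at least $\eta\mu_mL^7$, and each is at least $L$ times the previous one. Their $2^q$ subset sums therefore differ from one another by more than $5\eta\mu_m$. By induction on $m$, at most one value of the $Jq$ selected coins satisfies \eqref{eq:W}. Hence $\P(\mathcal E)\le2^{-Jq}$, which is at most $D^{-3A}$ because $q\ge1000A\ln\Lambda$. This proves \eqref{eq:goal} in all three cases.\qed

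\section{Ends and centroids: proof of Theorem \ref{thm:ends}}\label{sec:ends}

By \eqref{eq:kappa} with $j=0$, the three series $\Gamma(0,\infty)$, $\sum_kS_k^{-2}\ind{x_k=-1}$ and $\sum_kS_k^{-2}$ converge or diverge together. A \emph{$k$-clan} is a vertex active at time $k$, together with the subtrees of its children born after time $k$. In $\T_n$, the $k$-clans are the trees of $\F_k$.

\paragraph{The divergent case.}
Here $\sum_kS_k^{-1}\ind{x_k=-1}=\infty$, so $\T_\infty$ is almost surely locally finite by \cite[Theorem 1]{BBKK}. Being infinite, it has an end. By Lemma \ref{lem:count} (III), for every $k$ almost surely all $k$-clans but one are finite. Two ends would give two disjoint infinite subtrees, and hence two infinite $k$-clans for large $k$. So the end is unique. For every $r$, all but finitely many vertices descend from the vertex of height $r$ on this end, and for large $n$ so do the centroids of $\T_n$. This proves (II).

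\paragraph{The convergent case: clans and ends.}
Fix a $k$-clan, and let $Z_m$ be its number of active vertices at time $m\ge k$. Then $Z_m/S_m$ is a bounded martingale. We call its limit the \emph{share} of the clan. The vertex born at an attachment step $m$ joins the clan with conditional probability $Z_{m-1}/S_{m-1}$. By the strong law for martingales, the proportion of the vertices of $\T_n$ that belong to the clan also converges to the share.

The sum of $(Z_m/S_m)^2$ over all $k$-clans has mean at most $1/S_m+\Gamma(k,m)$. So the sum of the squared shares has mean at most $\Gamma(k,\infty)$. The largest share of a $k$-clan is non-increasing in $k$, and therefore tends to $0$ almost surely. A centroid born after time $k$ lies in a $k$-clan holding at least half of the vertices. It follows that the centroids stay in a finite set.

Next, almost surely every clan is finite or has a positive share. Indeed, take the $S_m$ trees of $\F_m$ as units. By Lemma \ref{lem:king} (II), the probability that some $k$-clan has $1\le Z_m\le\zeta S_m$ is at most $\zeta S_k^2$. An infinite clan with zero share satisfies these inequalities for all large $m$. Let $m\to\infty$ and then $\zeta\to0$.

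Consequently every infinite clan contains two infinite $k'$-clans for some $k'$. There are thus uncountably many decreasing sequences $(Q_k)$ in which $Q_k$ is an infinite $k$-clan. The root of $Q_{k+1}$ is either that of $Q_k$ or one of its children. If these roots are eventually constant, the limiting vertex determines the sequence, and this leaves only countably many possibilities. Otherwise they trace an end, which determines the sequence. So there are uncountably many ends.

\paragraph{The convergent case: the rule.}
Let $u$ be the vertex born at a given step, and let $L\ge1$ be an integer. We claim that
\begin{equation}\label{eq:small}
\P(u\text{ has at least $2L$ children whose subtrees in $\T_n$ have size at most }L)\le2^{-L}.
\end{equation}
Condition on the genealogy. Each time the clan of $u$ splits in two, a fair coin decides which part becomes the subtree of the new child and which part stays with $u$. If one of the parts has size at most $L$, then with probability at least $1/2$ the part that stays with $u$ has size at most $L$. After this $u$ has fewer than $L$ further children. This proves \eqref{eq:small}, and the same argument applies to $\rho$.

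The rule depends on an integer $L$. Let $N$ be the size of the tree. If $N\le L$, return all vertices. Otherwise root the tree at a centroid $c$. Let $\mathcal C$ be the set of vertices within distance $L$ of $c$ whose subtree has size at least $N/L$, so that $\#\mathcal C\le L(L+1)$. Return $\mathcal C$. In addition, for each $u\in\mathcal C$ that has at most $2L+1$ children with subtrees of size at most $L$, return these subtrees. At most $K=8L^4$ vertices are returned.

For an edge of $\T_k$, the side of this edge that contains $\rho$ is a union of $k$-clans and of vertices frozen by time $k$. By the above, we can choose $k$ and then $L_0$ such that, with probability at least $1-\e/2$, the following holds for all $n\ge L_0$. The centroids of $\T_n$ belong to $\T_k$, and each such side has size either at most $L_0$ or at least $N/L_0$. Take $L>\max(k,L_0)$ and follow the path from $c$ to $\rho$. Either $\rho\in\mathcal C$, or $\rho$ lies in a subtree of size at most $L$ hanging from a vertex $u\in\mathcal C\cap\T_k$. All neighbours of $u$ but one are its children in the true orientation. By \eqref{eq:small}, this subtree is returned except with probability $(k+1)2^{-L}$, which is at most $\e/2$ for $L$ large. This proves (I).\qed

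\section{Unknown sequences: proof of Theorem \ref{thm:blind}}\label{sec:blind}

\begin{proof}[Proof of (I)]
Condition \eqref{eq:poly} holds for some $A$. Moreover $k\le(2c\h_k)^{1/(1-\alpha)}$, so $S_k=O(\h_k^\beta)$ with $\beta=\alpha/(1-\alpha)<1$. By \eqref{eq:kg}, $\Gamma[1.1r,1.4r]$ is at least of order $r^{1-\beta}$ whenever $1.4r\le\h_n$. Take $D_0$ large. By Lemmas \ref{lem:count} (III), \ref{lem:good} and \ref{lem:comp}, with probability at least $1-\e$ the event $\G$ holds and, for every integer $r\ge D_0$, at most one vertex of height $r$ has a descendant of height at least $1.5r$.

Let $[y,z]$ be a longest path, with $\Ht(y)\le\Ht(z)$, and let $w$ be the last common ancestor of $y$ and $z$. Since $d(y,z)\ge d(\rho,z)$, we have $\Ht(y)\ge2\Ht(w)$. If $\Ht(y)\ge2D_0$, then the ancestors of $y$ and $z$ at height $r=\lfloor\Ht(y)/2\rfloor+1$ are distinct, and both have descendants of height at least $1.5r$. This is excluded. So $\rho$ belongs to the ball of radius $2D_0$ around $y$, which on $\G$ has at most $K=(5D_0+2)^A$ vertices.
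\end{proof}

\begin{proof}[Proof of (II)]
That the tree is a uniform plane tree follows from \cite[Theorem 2]{BBKK} with $p=1/2$, conditioned on the size.

Let $\P_s$ be the law of a simple random walk started at $s$, and let $\tau$ be its hitting time of $0$. The hitting time formula gives $\P_s(\tau=m)=O(sm^{-3/2})$, and $\P_1(\tau=2N-1)$ is of order $N^{-3/2}$. So for $k\le N-1$, the first $k$ steps of $\mathbf X$ have density $O(S_k)=O(k)$ with respect to those of a simple random walk. By Hoeffding's inequality,
\[
\P(S_k>ck^{2/3})=O\big(k\exp(-(ck^{2/3}-1)^2/(2k))\big)\qquad(c\ge1).
\]
For $k\ge N$, use that $S_k$ has the law of $S_{2N-2-k}$. Hence there is $c=c(\e)$ such that, with probability at least $1-\e/2$, we have $S_k\le ck^{2/3}$ for all $k\ge1$. Theorem \ref{thm:main}, applied conditionally on $\mathbf X$, gives the first claim.

A tree with numbered vertices has $\deg(v)\prod_u(\deg(u)-1)!$ plane structures rooted at $v$. So given the observed tree alone, the root is $v$ with probability $\deg(v)/(2N-2)$. By \eqref{eq:deg}, for every $j\ge1$, a rule returning $K$ vertices succeeds with probability at most
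\[
\frac{Kj+N(j+2)2^{-j}}{2N-2}.
\]
If $K=o(N)$, let $N\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Application: patient zero in a stochastic SIR dynamics}\label{sec:SIR}

Start with one infectious individual, \emph{patient zero}, and $n$ susceptible ones. An infectious individual recovers at rate $1$ and infects each susceptible individual at rate $\lambda_n$. The \emph{infection tree} joins two individuals when one has infected the other, and is observed at the end of the epidemic.

\begin{theorem}\label{thm:SIR}
Assume that $\lambda_n\sim\lambda/n$ with $\lambda>1$. For every $\e>0$ there is $K$ such that, for every $n$, patient zero is among the $K$ vertices closest to a centroid of the infection tree with probability at least $1-\e$.
\end{theorem}

\begin{proof}
We use three facts from \cite[Sec.~6]{BBKK}.
\begin{itemize}[nosep]
\item Let $I_j$ be the number of infectious individuals after $j$ infections or recoveries, and let $\tau$ be the first $j$ with $I_j=0$. Given $(I_j)$, the infection tree is a uniform attachment tree with freezing with $S_j=I_j$.
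\item The infection tree converges locally in distribution \cite[Theorem 23]{BBKK}. So the size of each ball around patient zero is tight.
\item Continue the chain $(I_j)$ after time $\tau$ with the same transition rule. Then $I_{\lfloor nt\rfloor}/n$ converges in probability, uniformly on compact sets, to a continuous function which is positive on some interval $(0,t_0)$ and negative after $t_0$ \cite[proof of Theorem 24]{BBKK}.
\end{itemize}
By the second fact, it suffices to show that the height of a centroid is tight.

Put $m=\lfloor0.9t_0n\rfloor$. For $c>0$ small and $n$ large, each of the first $cn$ steps of $(I_j)$ equals $+1$ with conditional probability at least some $p>1/2$. Combine the law of large numbers with the third fact. We obtain $c'>0$ such that the event
\[
\{I_j\ge c'j\text{ for all }k\le j\le m\}\cap\{\tau\le1.1t_0n\}
\]
has probability tending to $1$ as $n\to\infty$ and then $k\to\infty$. Condition on a path $(I_j)$ in this event. If $\tau<k$, the tree has at most $k$ vertices.

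Otherwise $\tau>m$ and $\Gamma(k,m)=O(1/k)$. The final tree has $(\tau+1)/2$ vertices and $\T_m$ has at least $m/2$, so for large $n$ the tree $\T_m$ holds at least three quarters of all vertices. If a centroid is born after time $k$, then some $k$-clan holds half of the final tree, and hence a quarter of $\T_m$. Two given vertices of $\T_m$ lie in the same $k$-clan with probability at most $\Gamma(k,m)$. By Markov's inequality this event has probability $O(1/k)$. Outside it, every centroid has height at most $k$.
\end{proof}

\section{Perspectives and extensions}\label{sec:open}

We close with some questions that we have not been able to answer.

\begin{enumerate}[label=(\arabic*),nosep]
\item We conjecture that the root can be found for every sequence, with a number of guesses depending only on $\e$. Condition \eqref{eq:poly} is used to make height a clock for all vertices at once, and to sum over false roots. Both uses fail when exponentially large waves alternate with near-extinctions.
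\item What is the best number of guesses when $S_k\approx k^\alpha$ with $\alpha<1$? It may well be polylogarithmic in $1/\e$, in which case freezing would make the root easier to find than in a random recursive tree.
\item Suppose that the observer only knows that $S_k\ge c\sqrt k$ for all large $k$, or that $S_k\le c\sqrt k$. Is there a critical value of $c$ for root finding?
\item Does Theorem \ref{thm:main} extend to preferential attachment with freezing, where active vertices are no longer exchangeable?
\end{enumerate}

\end{document}
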